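\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Sg{\mathbb S}
\newcommand\LL{\mathbf L}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\z{\zeta}
\newcommand\ka{\kappa}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\sh{\operatorname{sh}}
\newcommand\const{\operatorname{const}}
\newcommand\ccdot{\,\cdot\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
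\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic analysis at the top of the $q$-Askey scheme]{Harmonic analysis at the top of the $q$-Askey scheme: boundary, closed formula, and classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmonic analysis on the infinite-dimensional unitary group leads to the zw-measures on the boundary of the Gelfand--Tsetlin graph. Their known $q$-analogues live at the level ${}_3\phi_2$ of the $q$-Askey scheme. We build the theory at the highest level ${}_4\phi_3$, for arbitrary Macdonald parameters $q,t\in(0,1)$, and show that at this level it can be solved in closed form.

We equip the ordinary Gelfand--Tsetlin graph with stochastic links of $q$-Racah type and find its boundary, which is countable. The bilateral $q$-Racah ensembles form a four-parameter family of coherent systems. Their boundary measures are given by a product formula in terms of an integer and two partitions. In a truncated case with $q=t$, this computes the orthogonality measure of the $q$-Racah symmetric functions of Cuenca and Olshanski.

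Finally, we prove that the limits $N\to\infty$ and $q\to1$ commute. Every point of the classical boundary is a limit of points of the new one, and the explicit atomic measures converge to the boundary zw-measures, for every Jack parameter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface}

The group $U(\infty)$ has no regular representation, but it has a family of natural substitutes \cite{Ols-JFA}. Their decomposition is governed by the \emph{boundary zw-measures}, which live on the boundary of the Gelfand--Tsetlin graph. These measures are large-$N$ limits of explicit $N$-particle ensembles of hypergeometric type ${}_3F_2$. They admit a deformation with a Jack parameter $\theta>0$ \cite{Ols-FAA}, where $\theta=\frac12,1,2$ correspond to $U(\infty)/O(\infty)$, $U(\infty)$, and $U(2\infty)/Sp(\infty)$. For $\theta=1$ they are described by a correlation kernel \cite{BO-2005}.

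Gorin and Olshanski \cite{GO} found a $q$-version of this theory at the level ${}_3\phi_2$. Their attempts to treat general parameters on the ordinary Gelfand--Tsetlin graph failed, so they replaced it by a larger graph. Olshanski \cite{Ols-graph}, \cite{Ols-beta} extended the construction to two Macdonald parameters $(q,t)$. Cuenca and Olshanski \cite{CO} set out to carry the theory to the level ${}_4\phi_3$. For $q=t$ and for parameters that truncate the lattice, they proved that the $q$-Racah ensembles have a large-$N$ limit. They did not compute the limit measure, and they attached no branching graph to it.

The goal of this paper is to construct the ${}_4\phi_3$ theory for all $(q,t)$, without truncation, and to solve it. It is simpler than the levels below it in two respects. First, it lives on the \emph{ordinary} Gelfand--Tsetlin graph: only the weights of the edges change. Second, its boundary is countable, and the boundary measures have a closed formula. Yet it retains the whole classical theory, which we recover as $q\to1$ directly on the boundary. The degeneration to discrete beta ensembles in \cite{Ols-beta} concerns a fixed number of particles. We know of no earlier result of this kind for the boundary measures.

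Several ingredients are due to others. Our links are a version, for signatures and a purely imaginary parameter, of the kernel in Okounkov's integral representation of $BC$-type interpolation polynomials \cite{Ok-BC}; see also Rains \cite{Rains}. For $q=t$ their weights are the imaginary $q$-Racah weights of Borodin, Gorin and Rains \cite{BGR}. The $N$-particle weights and their total mass come from van Diejen's multiple ${}_6\psi_6$ sum \cite{vD}, and the truncated ones from van Diejen and Stokman \cite{vDS}. Comparing a second moment with a fourth one to obtain compactness is an idea of Okounkov and Olshanski \cite{OO-98}. Intertwining links with jump processes is an idea of Borodin and Olshanski \cite{BO-2012}. Boundaries of other $q$-deformed Gelfand--Tsetlin graphs were found in \cite{Gorin}, \cite{Cuenca}, \cite{CG}.

\subsection{General properties of the construction}\label{sect1.2}

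Fix $q,t\in(0,1)$ and $\z>0$.

\smallskip
\noindent$\bullet$ \emph{Configurations}. A signature $\la=(\la_1\ge\dots\ge\la_N)\in\Z^N$ is represented by the points
$$
x_i=\z q^{-\la_i}t^{i-1}-\z^{-1}q^{\la_i}t^{N-i},\qquad i=1,\dots,N.
$$
For $t=q$ they lie on the rescaled $q$-Racah grid of \cite[\S3.6]{CO}. Stochastic matrices $\La^{N+1}_N$, supported by interlacing pairs of signatures, connect consecutive levels.

\smallskip
\noindent$\bullet$ \emph{Boundary}. A boundary point records the limits of the first and of the last coordinates of a growing signature. It is a pair $\om=(\om^+,\om^-)$ of integer sequences with
\begin{equation}\label{eq.Omega}
\om^+_1\ge\om^+_2\ge\dots\ge\om^-_2\ge\om^-_1,
\end{equation}
meaning in particular that $\om_i^+\ge\om_j^-$ for all $i,j$. Both sequences stabilize, so the set $\Om$ of all such pairs is countable.

\smallskip
\noindent$\bullet$ \emph{Closed formula}. The $q$-Racah ensembles with parameters $(s_0,s_1,s_2,s_3)$ form a coherent system. Its boundary measure charges only those $\om$ for which the two sequences stabilize at the same integer $k$. Such a point is a triple $(k,\la^+,\la^-)$ with two partitions $\la^\pm$, and its mass is an explicit product over the boxes of $\la^\pm$. The product has the shape of a term in Nekrasov's rank two partition function \cite{Nek}.

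\smallskip
\noindent$\bullet$ \emph{Classical limit}. Let $t=q^\theta$ and $q\to1$. Long rows and columns of $\la^\pm$ turn into the Edrei--Voiculescu parameters $\al_i^\pm$ and $\be_i^\pm$, and all classical boundary points arise as limits. (For the $q$-Gelfand--Tsetlin graph, Gorin \cite{Gorin} noted that he could not reach points with nonzero $\al_i^\pm$.)

\subsection{Structure of the paper and main theorems}

In Section \ref{sect2} we define the links and show that they act diagonally on interpolation polynomials.

Section \ref{sect3} contains Theorem \ref{thm.boundary}, which identifies coherent systems with probability measures on $\Om$.

In Section \ref{sect4} we prove that the $q$-Racah ensembles are coherent (Theorem \ref{thm.coherent}) and compute their boundary measures (Theorem \ref{thm.formula}). The main point there is to show that no mass escapes into the middle of the signature. Corollary \ref{cor.orth} relates the result to orthogonal symmetric functions.

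In Section \ref{sect5} we prove the commutation of the two limits for arbitrary coherent systems (Theorem \ref{thm.limit}). We then deduce the convergence to the boundary zw-measures (Theorem \ref{thm.zw}).

\section{Newton interpolation and the $q$-Racah links}\label{sect2}

\subsection{Notation}

We write $(a_1,\dots,a_m;q)_\infty$ for the usual product of $q$-Pochhammer symbols. For $N\le\infty$ and a partition $\mu$ we set
$$
\langle a_1,\dots,a_m\rangle_N:=\prod_{0\le i<N}(a_1t^i,\dots,a_mt^i;q)_\infty,\qquad
(a)_\mu:=\prod_{(i,j)\in\mu}(1-aq^{j-1}t^{1-i}).
$$
Let $\Y(N)$ be the set of partitions with at most $N$ parts. Let $\Sym(N)$ be the algebra of symmetric polynomials in $N$ variables, and $\Sym$ the algebra of symmetric functions, with power sums $p_k$. For $N\ge d$ we identify their subspaces $\Sym_{\le d}(N)$ and $\Sym_{\le d}$ of elements of degree at most $d$. The Macdonald functions $P_\mu$ with parameters $(q,t)$ satisfy \cite[VI.6]{Mac}
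\begin{equation}\label{eq.princ}
P_\mu(1,t,\dots,t^{N-1})=(t^N)_\mu\, P_\mu(1,t,t^2,\dots).
\end{equation}

Let $\Sg_N$ be the set of signatures of length $N$, and put $\sh y:=y-y^{-1}$. For $\la\in\Sg_N$ set
$$
u_i:=\z q^{-\la_i}t^{i-1},\qquad v_i:=\z^{-1}q^{\la_i}t^{N-i},\qquad y_i:=\sqrt{u_i/v_i}=\z q^{-\la_i}t^{i-\frac{N+1}2},
$$
and
$$
x_i:=u_i-v_i=t^{\frac{N-1}2}\sh y_i,\qquad X_N(\la):=(x_1>\dots>x_N).
$$
Elements of $\Sym(N)$ are regarded as functions on $\Sg_N$ via $X_N$. On any finite subset of $\Sg_N$ they give all functions. By the \emph{reflection} we mean the substitution $\la\mapsto(-\la_N,\dots,-\la_1)$, $\z\mapsto\z^{-1}$. It exchanges $u_i$ with $v_{N+1-i}$.

To a point $\om\in\Om$, see \eqref{eq.Omega}, we assign the infinite configuration
$$
X(\om):=\{\z q^{-\om_i^+}t^{i-1}:i\ge1\}\cup\{-\z^{-1}q^{\om^-_j}t^{j-1}:j\ge1\}.
$$
The values $p_k(X(\om))$ determine $\om$. For $\la(N)\in\Sg_N$ we write $\la(N)\to\om$ if $\la_i(N)\to\om_i^+$ and $\la_{N+1-j}(N)\to\om_j^-$ for all $i,j$. Every $\om$ is such a limit. If $\la(N)\to\om$, then $|x_i|\le\const\cdot(t^i+t^{N-i})$, and dominated convergence gives
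\begin{equation}\label{eq.cont}
f(X_N(\la(N)))\to f(X(\om)),\qquad f\in\Sym.
\end{equation}

\subsection{The links}

Fix $\la\in\Sg_{N+1}$, let $y_1>\dots>y_{N+1}$ be its coordinates, and set $\Pi(\xi):=\prod_{i}(\xi-\sh y_i)$. We write $\nu\prec\la$ if $\nu\in\Sg_N$ and $\la_j\ge\nu_j\ge\la_{j+1}$ for all $j$. For such $\nu$, the coordinate $\eta_j:=y_j(\nu)$ ranges over the progression
$$
J_j:=\{t^{1/2}y_j,\;qt^{1/2}y_j,\;\dots,\;t^{-1/2}y_{j+1}\}\subset(y_{j+1},y_j).
$$
Define a function $W$ on each $J_j$ by $W(t^{1/2}y_j)=1$ and
\begin{equation}\label{eq.Pearson}
W(q\eta)\,\Pi(\sh(qt^{-1/2}\eta))=W(\eta)\,\Pi(\sh(t^{1/2}\eta)),\qquad \eta,q\eta\in J_j.
\end{equation}
Here both $qt^{-1/2}\eta$ and $t^{1/2}\eta$ lie in $(y_{j+1},y_j)$, so $W>0$.

\begin{definition}
The \emph{$q$-Racah link} $\La^{N+1}_N$ is the stochastic matrix supported by the pairs $\nu\prec\la$ and given there by
$$
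\La^{N+1}_N(\la,\nu):=\const(\la)\prod_{1\le j<k\le N}(\sh\eta_j-\sh\eta_k)\prod_{j=1}^N(\eta_j+\eta_j^{-1})W(\eta_j).
$$
We set $\La^N_n:=\La^N_{N-1}\cdots\La^{n+1}_n$.
\end{definition}

\begin{lemma}\label{lemma.poly}
There is a linear map $\LL:\Sym(N)\to\Sym(N+1)$ which does not raise the degree, does not depend on $\z$, and satisfies
$$
\sum_\nu\La^{N+1}_N(\la,\nu)f(X_N(\nu))=(\LL f)(X_{N+1}(\la)),\qquad\la\in\Sg_{N+1}.
$$
\end{lemma}

\begin{proof}
For a polynomial $g(\xi)$ put $\mathcal I_j(g):=\sum_{\eta\in J_j}(\eta+\eta^{-1})W(\eta)g(\sh\eta)$. The Laurent polynomial
$$
\Pi(\sh(t^{1/2}\eta))\,g(\sh(q^{1/2}\eta))-\Pi(\sh(t^{-1/2}\eta))\,g(\sh(q^{-1/2}\eta))
$$
changes sign under $\eta\mapsto-\eta^{-1}$. Hence it equals $(\eta+\eta^{-1})(Tg)(\sh\eta)$ for some polynomial $Tg$. By \eqref{eq.Pearson} the sum $\mathcal I_j(Tg)$ telescopes. The two end terms contain the factors $\Pi(\sh y_j)$ and $\Pi(\sh y_{j+1})$, so $\mathcal I_j(Tg)=0$ for every $j$.

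The polynomial $T\xi^d$ has degree $N+d$. Its leading coefficient is the nonzero constant $\sh(t^{(N+1)/2}q^{d/2})$. Its coefficient of $\xi^n$ is a symmetric polynomial in the $\sh y_i$ of degree at most $N+d-n$. By induction on $n$, modulo the image of $T$ we have
$$
\xi^n\equiv\sum_{k=0}^{N-1}c_{n,k}\,\xi^k,
$$
where $c_{n,k}$ is a symmetric polynomial in the $\sh y_i$ of degree at most $n-k$, with coefficients depending only on $N,q,t$.

Let $S_\mu$ be a Schur polynomial. The $\eta_j$ range independently over the sets $J_j$, so the expectation of $S_\mu(\sh\eta_1,\dots,\sh\eta_N)$ equals
$$
\frac{\det[\mathcal I_j(\xi^{\mu_l+N-l})]_{j,l=1}^N}{\det[\mathcal I_j(\xi^{N-l})]_{j,l=1}^N}=\det[c_{\mu_l+N-l,\,N-k}]_{k,l=1}^N.
$$
This is a symmetric polynomial of degree at most $|\mu|$. Passing to the variables $x_i$ only rescales the arguments.
\end{proof}

\subsection{Interpolation polynomials}\label{sect2.3}

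(Reference: \cite[Proposition 2.3, Remark 2.11, \S3.4]{Ok-Newton}.) For $a\in\C\setminus\{0\}$ put $c_N(i,j):=aq^{-j}t^{i-1}-a^{-1}q^jt^{N-i}$. Okounkov's interpolation polynomial with index $\mu\in\Y(N)$ is
\begin{equation}\label{eq.tableau}
I_{\mu|N}(x;a):=\sum_T\psi_T(q,t)\prod_{(i,j)\in\mu}\bigl(x_{T(i,j)}-c_N(T(i,j)+i-1,\,j-1)\bigr).
\end{equation}
The sum is over reverse tableaux of shape $\mu$ with entries in $\{1,\dots,N\}$, and $\psi_T$ is Macdonald's weight. The polynomial is symmetric, with top degree component $P_\mu$. We abbreviate $I_{\mu|N}:=I_{\mu|N}(\ccdot;\z)$ and use the following facts.

\smallskip
(I1) $I_{\mu|N}(X_N(\la))=0$ for $\la\in\Y(N)$ with $\la\not\supseteq\mu$.

(I2) Evaluation at the points $X_N(\la)$ with $\la\in\Y(N)$, $|\la|\le d$, is a bijection from $\Sym_{\le d}(N)$ onto the space of functions on this finite set.

(I3) The same holds for $\Sym_{\le d}$ and the configurations $X(\la,0)$, $|\la|\le d$. Here $(\la,0)\in\Om$ has $\om^+=\la$ and $\om^-=(0,0,\dots)$.

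\smallskip
In (I3) the negative points only shift the power sums by constants, so this is the interpolation theorem for the grid $\z q^{-j}t^{i-1}$.

\begin{proposition}\label{prop.harm}
For all $a\ne0$ and $\mu\in\Y(N)$,
$$
\LL\,\frac{I_{\mu|N}(\ccdot;a)}{(t^N)_\mu}=\frac{I_{\mu|N+1}(\ccdot;a)}{(t^{N+1})_\mu}.
$$
\end{proposition}

\begin{proof}
Let $a=\z$. If $\la$ is a partition not containing $\mu$, then so is every $\nu\prec\la$. Hence $\LL I_{\mu|N}$ vanishes at all such $\la$. It has degree at most $|\mu|$, so by (I2) it is a multiple of $I_{\mu|N+1}$.

To find the multiple, take $\la=(k,\dots,k)$. Then $\nu=(k,\dots,k)$ is the only signature interlacing with $\la$. Letting $k\to+\infty$ we see that the multiple equals $P_\mu(1,\dots,t^{N-1})/P_\mu(1,\dots,t^N)$, and we apply \eqref{eq.princ}.

Since $\LL$ does not depend on $\z$, the identity holds for all $a>0$. Both sides are Laurent polynomials in $a$, so it holds for all $a\neq0$.
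\end{proof}

In particular, the top degree part of $\LL$ maps $P_\mu/(t^N)_\mu$ to $P_\mu/(t^{N+1})_\mu$. This is the action of the links of the extended graph \cite{GO}, \cite{Ols-graph}.

\begin{lemma}\label{lemma.lift}
As $N\to\infty$, the polynomials $I_{\mu|N}$ converge in $\Sym_{\le|\mu|}$. Their limit $I_\mu$ is the unique element of $P_\mu+\Sym_{\le|\mu|-1}$ that vanishes at $X(\la,0)$ for all $|\la|<|\mu|$.
\end{lemma}

\begin{proof}
By (I1), the lower degree part of $I_{\mu|N}$ solves a square linear system of fixed size. By \eqref{eq.cont} the coefficients of this system converge, and by (I3) the limit system is nondegenerate.
\end{proof}

\section{The boundary}\label{sect3}

A \emph{coherent system} is a sequence of probability measures $M_N$ on $\Sg_N$ with $M_{N+1}\La^{N+1}_N=M_N$. It determines a random path $\la(1)\prec\la(2)\prec\cdots$, in which $\la(N)$ has law $M_N$ and the backward transitions are given by the links.

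\begin{theorem}\label{thm.boundary}
{\rm(i)} For $\om\in\Om$ and $n\ge1$ there is a finitely supported probability measure $\La^\infty_n(\om,\ccdot)$ on $\Sg_n$ such that $\La^N_n(\la(N),\ccdot)\to\La^\infty_n(\om,\ccdot)$ whenever $\la(N)\to\om$. It satisfies
\begin{equation}\label{eq.moments}
\sum_\nu\La^\infty_n(\om,\nu)\,I_{\mu|n}(X_n(\nu))=(t^n)_\mu\,I_\mu(X(\om)),\qquad\mu\in\Y(n).
\end{equation}

{\rm(ii)} The map $M\mapsto\{M\La^\infty_n\}_{n\ge1}$ is a bijection between probability measures on $\Om$ and coherent systems.

{\rm(iii)} The random path of the system $\{M\La^\infty_n\}$ converges almost surely to a point of\/ $\Om$ with law $M$.
\end{theorem}

We call $M$ the \emph{boundary measure} of the coherent system.

\begin{proof}
\emph{Step 1.} Let $\la(N)\to\om$. For large $N$, all measures $\La^N_n(\la(N),\ccdot)$ are supported by the finite set $\{\nu:\om_1^+\ge\nu_1,\ \nu_n\ge\om_1^-\}$. By Proposition \ref{prop.harm}, they give $I_{\mu|n}$ the expectation
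$$
(t^n)_\mu\, I_{\mu|N}(X_N(\la(N)))/(t^N)_\mu.
$$
By Lemma \ref{lemma.lift} and \eqref{eq.cont}, this tends to the right-hand side of \eqref{eq.moments}. The $I_{\mu|n}$ span all functions on a finite set, which proves (i). Passing to the limit also shows that $\{\La^\infty_n(\om,\ccdot)\}_n$ is coherent.

\smallskip
\emph{Step 2.} For $\la\in\Sg_N$, $N\ge4$, put $U(\la):=\max(u_1,v_N)$. We have $U\ge1$, because $u_1v_N\ge1$. In this step $c,C$ denote positive constants independent of $N$ and $\la$. We have
$$
|p_k(X_N(\la))|\le CU^k\quad(k\le4),\qquad p_2(X_N(\la))\ge(1-t)^2U^2.
$$
Indeed, $|x_i|\le U(t^{i-1}+t^{N-i})$. Moreover, $x_1\ge(1-t)u_1$ if $u_1\ge1$, and $-x_N\ge(1-t)v_N$ if $v_N\ge1$.

Let $x=X_1(\nu)$, where $\nu$ has law $\La^N_1(\la,\ccdot)$. By Proposition \ref{prop.harm} and Lemma \ref{lemma.lift}, for $m\le 4$ the moment $\E x^m$ is a symmetric function of $X_N(\la)$ of degree $m$, with coefficients bounded in $N$. Its top component is $P_{(m)}\cdot(t)_{(m)}/(t^N)_{(m)}$. Since $P_{(2)}$ is a combination of $p_2$ and $p_1^2$ with positive coefficients,
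$$
\E x^2\ge cU^2-CU,\qquad \E x^4\le CU^4.
$$
By the Paley--Zygmund inequality, $|x|\ge cU$ with probability at least $c$, once $U$ is large. Hence every coherent system satisfies
\begin{equation}\label{eq.tight}
M_N(U>K)\le C\,M_1(|x|>cK)\qquad\text{for all $N\ge4$ and all large $K$.}
\end{equation}

\smallskip
\emph{Step 3.} Along any path, $\la_i(N)$ is nondecreasing in $N$ and $\la_{N+1-j}(N)$ is nonincreasing. By \eqref{eq.tight}, the sequences $\la_1(N)$ and $\la_N(N)$ are almost surely bounded. So the random path converges almost surely to a point of $\Om$. Let $M$ be the law of this point. By (i) and bounded convergence,
$$
M_n(\nu)=\E\,\La^N_n(\la(N),\nu)\longrightarrow(M\La^\infty_n)(\nu).
$$
Thus the map in (ii) is onto.

\smallskip
\emph{Step 4.} Consider the system $\{\La^\infty_n(\om,\ccdot)\}$, and let $\om'$ be the limit of its random path. All coordinates of the path lie between $\om_1^-$ and $\om_1^+$. Letting $n\to\infty$ in \eqref{eq.moments} we get $\E I_\mu(X(\om'))=I_\mu(X(\om))$ for all $\mu$. Hence $\E f(X(\om'))=f(X(\om))$ for all $f\in\Sym$. Taking $f=(p_k-p_k(X(\om)))^2$ shows that $\om'=\om$ almost surely. Averaging over $\om$ proves (iii), and (iii) shows that the map in (ii) is injective.
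\end{proof}

\section{The $q$-Racah ensembles and their boundary measures}\label{sect4}

\subsection{The $N$-particle weights}

We use the functions
\begin{gather*}
G(r):=(1-r)(1-qr/t),\qquad \ka(r):=\frac{G(tr)}{G(r)},\\
h(r):=(1-r)\frac{(qr/t;q)_\infty}{(tr;q)_\infty},\qquad H(r):=\frac{(-qr/t,\,-q/(tr);q)_\infty}{(-qr,\,-q/r;q)_\infty}.
\end{gather*}
They satisfy
\begin{equation}\label{eq.ids}
\frac{h(qr)}{h(r)}=\ka(r),\quad \frac{H(qr)}{H(r)}=\frac{\ka(-r)}t,\quad \ka(r)\ka\Bigl(\frac1{qr}\Bigr)=t^2,\quad G(r)=\frac{qr^2}t\,G\Bigl(\frac t{qr}\Bigr).
\end{equation}
Define a positive weight on $\Sg_N$ by
$$
m_N(\la):=\prod_{i=1}^N\frac1{(-qy_i^2,-qy_i^{-2};q)_\infty}\;\prod_{i<j}t^{\la_j-\la_i}\,\frac{h(y_j/y_i)}{h(t^{j-i})}\,H(y_iy_j).
$$
It is invariant under the reflection. Let $e_1,\dots,e_N$ be the standard basis of $\Z^N$.

\begin{lemma}
For $k\in\Z$ and $c=\z q^{-k}$,
\begin{equation}\label{eq.flat}
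m_N(k,\dots,k)=1/\langle-qc^2,-qc^{-2}\rangle_N.
\end{equation}
If $\la$ and $\la+e_i$ are in $\Sg_N$, then, in the coordinates of $\la$,
\begin{equation}\label{eq.ratio}
\frac{m_N(\la+e_i)}{m_N(\la)}=\frac q{u_i^4}\cdot\frac{1+q^2y_i^{-2}}{1+y_i^{-2}}\prod_{j\ne i}\ka\Bigl(\frac{u_j}{u_i}\Bigr)\ka\Bigl(-\frac{v_j}{u_i}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For a constant signature $y_j=ty_{j-1}$. With $f(r):=(-qr;q)_\infty$ we get
$$
\frac1{f(y_i^2)}\prod_{j>i}\frac{f(y_iy_j/t)}{f(y_iy_j)}=\frac1{f(y_iy_N)}=\frac1{f(c^2t^{i-1})}.
$$
Together with the reflected identity, this gives \eqref{eq.flat}.

Now replace $y_i$ by $y_i/q$. The one-particle factor is multiplied by $qy_i^{-4}(1+q^2y_i^{-2})/(1+y_i^{-2})$. By \eqref{eq.ids}, the factor of each pair $\{i,j\}$ is multiplied by $t^{-2}\ka(y_j/y_i)\ka(-1/(y_iy_j))$. Since $u_i^4=t^{2N-2}y_i^4$, we obtain \eqref{eq.ratio}.
\end{proof}

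\begin{definition}\label{def.adm}
A pair $(s,s')$ of complex numbers is \emph{admissible} if $(s+x)(s'+x)>0$ for $x=0$ and for all $x\in\z q^\Z t^\Z\cup(-\z^{-1}q^\Z t^\Z)$. For instance, any nonreal conjugate pair is admissible. Put $\chi:=s_0s_1s_2s_3$. We consider two series of quadruples $(s_0,s_1,s_2,s_3)$:
\begin{itemize}
\item the \emph{main series}: both $(s_0,s_1)$ and $(s_2,s_3)$ are admissible, and $\chi>q$;
\item the \emph{truncated series}: $(s_0,s_1)$ is admissible, $s_2=-\z q^R$ and $s_3=\z^{-1}q^{-L}$, where $L\ge R$ are integers.
\end{itemize}
\end{definition}

Set
$$
F(x):=\prod_{r=0}^3(-qx/s_r;q)_\infty,\qquad Z_N:=\frac{\langle q\rangle_N}{\langle q/\chi\rangle_N}\prod_{0\le r<r'\le3}\Bigl\langle-\frac q{s_rs_{r'}}\Bigr\rangle_N,
$$
and define the \emph{$q$-Racah ensemble} by
\begin{equation}\label{eq.MN}
M_N(\la):=Z_N^{-1}\,m_N(\la)\prod_{i=1}^NF(u_i)F(-v_i).
\end{equation}

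\begin{proposition}
$M_N$ is a probability measure. Its support is $\Sg_N$ for the main series, and $\{\la:-R\ge\la_1,\ \la_N\ge-L\}$ for the truncated series.
\end{proposition}

\begin{proof}
An admissible pair contributes a positive factor to $F(u_i)$ and to $F(-v_i)$. In the truncated series, $F(u_1)=0$ if $\la_1>-R$, and $F(-v_N)=0$ if $\la_N<-L$; otherwise all factors are positive. It remains to compute the total mass.

Van Diejen's formula \cite[Theorem 1]{vD} states that, for generic $\mathsf z_1,\dots,\mathsf z_N$, the sum of
$$
\prod_{i,\pm}\frac{\prod_r(q\mathsf z_i^{\pm1}/t_r;q)_\infty}{(q\mathsf z_i^{\pm2};q)_\infty}\prod_{i<j,\,\pm,\pm}\frac{(qt^{-1}\mathsf z_i^{\pm1}\mathsf z_j^{\pm1};q)_\infty}{(q\mathsf z_i^{\pm1}\mathsf z_j^{\pm1};q)_\infty}
$$
over all shifts $\mathsf z_i\mapsto q^{-\la_i}\mathsf z_i$, $\la\in\Z^N$, equals
$$
\prod_{j=1}^N\frac{(q,qt^{-j};q)_\infty\prod_{r<r'}(qt^{j-N}/(t_rt_{r'});q)_\infty}{(qt^{-1},\,qt^{j+1-2N}/(t_0t_1t_2t_3);q)_\infty},
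$$
provided that $|t_0t_1t_2t_3|>qt^{2-2N}$. Let $t$ be generic and substitute
\begin{equation}\label{eq.subst}
\mathsf z_i=\sqrt{-1}\,y_i,\qquad t_r=-\sqrt{-1}\,s_r\,t^{(1-N)/2}.
\end{equation}
The convergence condition becomes $|\chi|>q$. The terms with $\la\notin\Sg_N$ vanish, because they contain $(q^{1+\la_j-\la_{j+1}};q)_\infty$. By \eqref{eq.ids}, each remaining term equals $m_N(\la)\prod_iF(u_i)F(-v_i)$ times
$$
\prod_{i<j}\frac{(qt^{j-i-1},qt^{i-j-1};q)_\infty}{(qt^{j-i},qt^{i-j};q)_\infty}=\prod_{j=1}^N\frac{(q,qt^{-j};q)_\infty}{(qt^{j-1},qt^{-1};q)_\infty}.
$$
Dividing by this constant gives $Z_N$.

In \eqref{eq.MN} the one-particle factors are $O((qt^{2N-2}/|\chi|)^{|\la_i|})$, and the pair factors are $O(t^{-2|\la_i|-2|\la_j|})$. So the series is dominated by $\prod_i(q/|\chi|)^{|\la_i|}$, locally uniformly in $t$, and the formula extends to all $t$. In the truncated series the sum is finite, and the condition $|\chi|>q$ is removed by analytic continuation in $s_0$.
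\end{proof}

Since $Z_N>0$ for every $N$, the convergent product $Z_\infty$ is positive too. For $t=q$ and the truncated series, $M_N$ is the measure of \cite[\S3.3]{CO}.

\subsection{Coherency}

Put $\psi(r):=(1-tr)/(1-r)$ and
\begin{align*}
R_i^+(\la)&:=\frac{\prod_r(1+s_r/u_i)}{(1+y_i^{-2})(1+qy_i^{-2})}\prod_{j\ne i}\psi\Bigl(\frac{u_j}{u_i}\Bigr)\psi\Bigl(-\frac{v_j}{u_i}\Bigr),\\
R_i^-(\la)&:=\frac{\prod_r(1-s_r/v_i)}{(1+y_i^{2})(1+qy_i^{2})}\prod_{j\ne i}\psi\Bigl(\frac{v_j}{v_i}\Bigr)\psi\Bigl(-\frac{u_j}{v_i}\Bigr).
\end{align*}
These are bounded functions on $\Sg_N$, and $R_i^\pm(\la)=0$ if $\la\pm e_i\notin\Sg_N$. Under the substitution \eqref{eq.subst}, the operator
$$
(D_Nf)(\la):=\sum_{i,\pm}R_i^\pm(\la)\bigl(f(\la\pm e_i)-f(\la)\bigr)
$$
is Koornwinder's operator \cite{Koo}. It therefore preserves $\Sym(N)$ and its filtration. For generic $s_r$ it has the eigenbasis of Koornwinder polynomials $\Phi_{\mu|N}=P_\mu+\text{lower degree terms}$, $\mu\in\Y(N)$. In our parameters the eigenvalues
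\begin{equation}\label{eq.eigen}
\sum_{i\ge1}\bigl(q^{-1}\chi\, t^{1-i}(q^{\mu_i}-1)+t^{i-1}(q^{-\mu_i}-1)\bigr)
\end{equation}
do not depend on $N$.

We also need Okounkov's binomial formula \cite{Ok-BC}, in the form given in \cite[\S5]{Rains}. It expands the monic Koornwinder polynomial with index $\mu$ in the monic interpolation polynomials with parameter $t_0$ and indices $\rho\subseteq\mu$. The coefficient has the form
$$
\frac{k_\mu}{k_\rho}\,B_{\mu\rho}\bigl(q,t,\,t^{2N-2}t_0t_1t_2t_3\bigr),\qquad k_\mu:=(t^{N-1}t_0)^{-|\mu|}\,(t^N)_\mu\prod_{r=1}^3(t^{N-1}t_0t_r)_\mu .
$$
Here $B_{\mu\rho}$ is a rational function independent of $N$, and it is regular when its last argument is negative. Under \eqref{eq.subst}, that argument is $\chi$, and $t^{N-1}t_0t_r=-s_0s_r$. The remaining powers of $t^{(N-1)/2}$ are absorbed by the passage to the variables $x_i$, and the interpolation grid becomes that of \S\ref{sect2.3} with $a=1/s_0$. Hence
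\begin{equation}\label{eq.binom}
\frac{\Phi_{\mu|N}}{(t^N)_\mu}=\sum_{\rho\subseteq\mu}b_{\mu\rho}\,\frac{I_{\rho|N}(\ccdot;1/s_0)}{(t^N)_\rho},\qquad\text{with $b_{\mu\rho}$ independent of $N$.}
\end{equation}

\begin{theorem}\label{thm.coherent}
For both series, the $q$-Racah ensembles $\{M_N\}$ form a coherent system.
\end{theorem}

\begin{proof}
By \eqref{eq.binom} and Proposition \ref{prop.harm}, $\LL$ maps $\Phi_{\mu|N}$ to a multiple of $\Phi_{\mu|N+1}$. In view of \eqref{eq.eigen}, we get $D_{N+1}\LL=\LL D_N$ for generic $s_r$. This identity is polynomial in the $s_r$, so it always holds. All rows of the matrices $D_N$, $D_{N+1}$ and $\La^{N+1}_N$ are finitely supported, and polynomials give all functions on a finite set. Therefore
\begin{equation}\label{eq.inter}
D_{N+1}\La^{N+1}_N=\La^{N+1}_ND_N
\end{equation}
as matrices.

We have
$$
\frac{\psi(r)}{\psi(1/(qr))}=\frac{\ka(r)}t,\qquad \frac{F(u/q)F(-qv)}{F(u)F(-v)}=\prod_r\frac{1+u/s_r}{1-qv/s_r}.
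$$
Together with \eqref{eq.ratio}, this gives the balance relation
$$
M_N(\la)R_i^+(\la)=M_N(\la+e_i)R_i^-(\la+e_i).
$$
In the main series, all moves inside $\Sg_N$ have positive rates. In the truncated series, all moves inside the support of $M_N$ have negative rates, and the moves leaving it have rate $0$. Thus $D_N$, respectively $-D_N$, generates an irreducible Markov chain with bounded rates on the support of $M_N$, and $M_N$ is its unique stationary distribution.

The probability measure $M_{N+1}\La^{N+1}_N$ lives on the support of $M_N$. By \eqref{eq.inter} it is stationary, so it equals $M_N$.
\end{proof}

\subsection{The closed formula}

Let $\Om^\circ\subset\Om$ be the set of points whose two sequences stabilize at the same integer $k$. We write such a point as $(k,\la^+,\la^-)$, where $\om_i^+=k+\la_i^+$ and $\om_j^-=k-\la^-_j$. Put $c:=\z q^{-k}$, and attach to the boxes of the two diagrams the numbers
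$$
B^+:=\bigl(c\,q^{1-j}t^{i-1}\bigr)_{(i,j)\in\la^+},\qquad B^-:=\bigl(-c^{-1}q^{1-j}t^{i-1}\bigr)_{(i,j)\in\la^-}.
$$
Adding the box with the number $\xi$ moves a point of $X(\om)$ from $\xi$ to $\xi/q$. With $a(\square)$ and $l(\square)$ denoting arm and leg lengths, set
$$
\mathsf P(\la):=\prod_{\square=(i,j)\in\la}\frac{t^{2i-2}}{(1-q^{a(\square)}t^{l(\square)+1})(1-q^{a(\square)+1}t^{l(\square)})}.
$$

\begin{theorem}\label{thm.formula}
For both series, the boundary measure $M$ of the $q$-Racah ensembles is concentrated on $\Om^\circ$. For $\om=(k,\la^+,\la^-)$,
\begin{multline}\label{eq.formula}
M(\om)=\frac{\mathsf P(\la^+)\,\mathsf P(\la^-)}{Z_\infty\,\langle-qc^2,-qc^{-2}\rangle_\infty}\prod_{x\in X(\om)}F(x)\\
\times\prod_{\xi\in B^+}\frac q{\xi^4\,G(-1/(c\xi))}\;\prod_{\xi'\in B^-}\frac q{\xi'^4\,G(c/\xi')}\;\prod_{\xi\in B^+,\;\xi'\in B^-}\frac{\ka(\xi/(q\xi'))}{\ka(\xi/\xi')}.
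\end{multline}
\end{theorem}

The concentration on $\Om^\circ$ rests on the following estimate. For $\la\in\Sg_N$ and $a\in\Z$ put $\ell_a:=\#\{i:\la_i\ge a\}$.

\begin{lemma}\label{lemma.escape}
For each integer $A\ge1$ there is a constant $C$, independent of $N$, such that all $\la\in\Sg_N$ with entries in $[-A,A]$ satisfy
$$
m_N(\la)\le C\prod_{a=-A+1}^{A}t^{\min(\ell_a,\,N-\ell_a)}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $\la_1=\dots=\la_i>\la_{i+1}$ with $i\le N/2$. We claim that
\begin{equation}\label{eq.step}
\frac{m_N(\la)}{m_N(\la-e_i)}\le t\,\exp\bigl(C(t^i+t^{N-2i})\bigr).
\end{equation}
Apply \eqref{eq.ratio} to $\la-e_i$, and put $b:=\z q^{1-\la_1}$, so that $u_i=bt^{i-1}$. For $j>i$ we have $u_j\le bt^{j-1}$ and $v_j\ge b^{-1}t^{N-j}$. The function
$$
\ka(r)=\frac{1-tr}{1-r}\cdot\frac{1-qr}{1-qr/t}
$$
is positive and increasing on $(-\infty,t]$. So the ratio is largest when $\la_j=\la_1-1$ for all $j>i$.

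In that case the products telescope, because $\ka(r)\ka(tr)\cdots\ka(t^{n-1}r)=G(t^nr)/G(r)$. The ratio becomes
\begin{multline*}
\frac{q}{b^4t^{4i-4}}\cdot\frac{1+q^2b^{-2}t^{N-2i+1}}{1+b^{-2}t^{N-2i+1}}\cdot\frac{G(t^{N-i+1})}{G(t)}\cdot\frac{G(1/q)}{G(t^{1-i}/q)}\\
\times\frac{G(-b^{-2}t^{N-2i+1})}{G(-b^{-2}t^{1-i})}\cdot\frac{G(-qb^{-2}t^{N-i+1})}{G(-qb^{-2}t^{N-2i+2})}.
\end{multline*}
The last identity in \eqref{eq.ids} gives
$$
G(1/q)=\frac{G(t)}{qt},\quad G(t^{1-i}/q)=\frac{t^{1-2i}}qG(t^i),\quad G(-b^{-2}t^{1-i})=\frac{qt^{1-2i}}{b^4}G(-b^2t^i/q).
$$
After these substitutions, $G(t)$ cancels and the monomials multiply to $t$. The logarithm of every remaining factor is $O(t^i+t^{N-2i})$. This proves \eqref{eq.step}.

\smallskip
\emph{Step 2.} Suppose that the largest entry of $\la$ occurs $\ell\le N/2$ times. Lower these $\ell$ entries by $1$, in the order $i=\ell,\ell-1,\dots,1$. The errors in \eqref{eq.step} have a bounded sum, so $m_N(\la)$ is at most $Ct^\ell$ times the weight of the new signature. Repeating this, we remove all columns $a$ with $\ell_a\le N/2$, starting from the largest $a$. By the reflection symmetry, each of the other columns can be filled up, with a factor $Ct^{N-\ell_a}$. After at most $2A$ operations we reach a constant signature. Its weight is bounded by \eqref{eq.flat}.
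\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.formula}]
For $\om\in\Om$ and $l\ge1$, consider the condition that the first $l$ coordinates are $\om_1^+,\dots,\om_l^+$ and the last $l$ coordinates are $\om_l^-,\dots,\om_1^-$. It defines subsets $C_{l,N}\subset\Sg_N$ and $C_l\subset\Om$. By Theorem \ref{thm.boundary}(iii), $M_N(C_{l,N})\to M(C_l)$.

\smallskip
\emph{Step 1.} Let $\om\notin\Om^\circ$, and let $a:=\lim_i\om_i^+>\lim_j\om_j^-$. Choose $A$ so that all entries of $\om$ lie in $[-A,A]$. Every $\la\in C_{l,N}$ has entries in $[-A,A]$ and satisfies $l\le\ell_a\le N-l$. For such $\la$, the quantity $Z_N^{-1}\prod_iF(u_i)F(-v_i)$ is bounded uniformly in $N$.

A signature with entries in $[-A,A]$ is determined by the numbers $\ell_{-A+1},\dots,\ell_A$. Summing the bound of Lemma \ref{lemma.escape} over them gives $M_N(C_{l,N})\le Ct^l$, with $C$ independent of $l$ and $N$. Hence $M(\om)\le Ct^l$ for all $l$, so $M(\om)=0$. Since $\Om$ is countable, $M(\Om^\circ)=1$.

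\smallskip
\emph{Step 2.} Let $\om=(k,\la^+,\la^-)$. For large $l$ we have $C_l=\{\om\}$, and $C_{l,N}$ consists of the single signature
$$
\la(N)=(k+\la_1^+,\;k+\la_2^+,\;\dots,\;k,\;\dots,\;k-\la_2^-,\;k-\la_1^-).
$$
Therefore $M(\om)=Z_\infty^{-1}\prod_{x\in X(\om)}F(x)\cdot\lim_Nm_N(\la(N))$, provided that the limit exists. For $\la^\pm=\emptyset$ the limit is given by \eqref{eq.flat}. By \eqref{eq.ratio} and its reflected version, moving a point of the current configuration $X$ from $\xi$ to $\xi/q$ multiplies the limit by
\begin{equation}\label{eq.move}
\frac q{\xi^4}\prod_{x\in X\setminus\{\xi\}}\ka(x/\xi).
\end{equation}

\smallskip
\emph{Step 3.} We add first the boxes of $\la^+$, then those of $\la^-$, and collect the factors \eqref{eq.move}.

While $\la=\la^+$ is being built, \eqref{eq.ids} shows that the factors with $x>0$ multiply to
$$
\prod_{(i,j)\in\la}t^{2i-2}\cdot\prod_{1\le i<j<\infty}\frac{h(q^{\la_i-\la_j}t^{j-i})}{h(t^{j-i})}=\mathsf P(\la).
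$$
For the last equality, write $h(q^nr)/h(r)=(qr,tr;q)_n/(r,qr/t;q)_n$. Then apply, with $b=q$ and $b=t$, the standard telescoping identity (cf. \cite[VI, (6.11) and (6.11$'$)]{Mac})
$$
\prod_{1\le i<j<\infty}\frac{(bt^{j-i};q)_{\la_i-\la_j}}{(bt^{j-i-1};q)_{\la_i-\la_j}}=\prod_{\square\in\la}\frac1{1-bq^{a(\square)}t^{l(\square)}}.
$$
At this stage the negative points are $-c^{-1}t^{j-1}$, $j\ge1$. They contribute $1/G(-1/(c\xi))$ for each $\xi\in B^+$.

While $\la^-$ is being built, the factors with $x<0$ give $\mathsf P(\la^-)$ in the same way. For $\xi'\in B^-$, the unperturbed positive points $ct^{i-1}$ would contribute $1/G(c/\xi')$. Each box $\xi\in B^+$ corrects this by the factor $\ka(\xi/(q\xi'))/\ka(\xi/\xi')$. This gives \eqref{eq.formula}.
\end{proof}

\begin{remark}
The simplest nontrivial case is the truncated series with $L=0$, $R=-1$. Then either $k=0$ and $\la^+$ is one column, or $k=1$ and $\la^-$ is one column. Encode a column of height $\ell$ by $\eta=\z t^\ell$ or by $\eta=-q\z^{-1}t^\ell$, respectively. Formula \eqref{eq.formula} reduces to the big $q$-Jacobi weight with base $t$,
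$$
\const\cdot|\eta|\,\frac{(t\eta/\z,\,-t\z\eta/q;\,t)_\infty}{(-\eta/s_0,\,-\eta/s_1;\,t)_\infty},
$$
and the equality $M(\Om^\circ)=1$ becomes the Andrews--Askey $q$-beta integral. In general, this equality is a summation formula over $\Z$ and pairs of partitions.
\end{remark}

\subsection{The $q$-Racah symmetric functions}

\begin{corollary}\label{cor.orth}
For the truncated series, the limits $\Phi_\mu:=\lim_N\Phi_{\mu|N}$ exist in $\Sym$. Those $\Phi_\mu$ which are nonzero in $L^2(\Om,M)$ form an orthogonal basis of this space, with $M$ given by \eqref{eq.formula}. For $t=q$, these are the $q$-Racah symmetric functions and the orthogonality measure of \cite[\S\S3.4, 3.6]{CO}.
\end{corollary}

\begin{proof}
Here $\chi<0$, so \eqref{eq.binom} defines $\Phi_{\mu|N}$. By Proposition \ref{prop.harm}, for $N\ge|\mu|$ the coefficients of $\Phi_{\mu|N}/(t^N)_\mu$ in the basis $\{I_{\rho|N}/(t^N)_\rho\}$ do not depend on $N$. So the limit exists by Lemma \ref{lemma.lift}.

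The polynomials $\Phi_{\mu|N}$ are orthogonal with respect to $M_N$ \cite{vDS}. (For generic parameters this follows from the balance relation and \eqref{eq.eigen}, and the orthogonality relations are rational identities.) All signatures involved have entries in $[-L,-R]$. Hence Theorem \ref{thm.boundary}(iii) and \eqref{eq.cont} carry the orthogonality over to $M$. The points of $\Om$ with entries in $[-L,-R]$ form a compact set on which $\Sym$ separates points, so $\Sym$ is dense in $L^2(\Om,M)$.

For $t=q$, the objects of \cite{CO} are limits of the same polynomials and the same measures.
\end{proof}

\section{Limit transition: $q$-Racah $\to$ zw-measures}\label{sect5}

In this section $\theta>0$ is fixed, and
$$
\z=1,\qquad q=e^{-\eps},\qquad t=q^\theta,\qquad\eps\to0.
$$
Classical objects carry a bar.

\subsection{The Gelfand--Tsetlin graph with Jack parameter}

(References: \cite{OO-97}, \cite{OO-98}, \cite[Theorem 9.2]{Ols-JFA}.) Let $\bar P_\mu$ be the Jack function, that is, the limit of $P_\mu$. We write $\bar P_\mu[p]$ for its expression as a polynomial in the power sums. Put $[x]_\mu:=\prod_{(i,j)\in\mu}(x+j-1-\theta(i-1))$. The shifted Jack polynomials are
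$$
P^*_{\mu|n}(\nu):=\sum_T\psi_T(\theta)\prod_{(i,j)\in\mu}\bigl(\nu_{T(i,j)}-(j-1)+\theta(i-1)\bigr).
$$
The links $\bar\La^{n+1}_n$ come from the branching of the Jack Laurent polynomials $\bar P_\la/\bar P_\la(1,\dots,1)$. They are supported by interlacing pairs, and they map $P^*_{\mu|n}/[n\theta]_\mu$ to $P^*_{\mu|n+1}/[(n+1)\theta]_\mu$.

Their boundary $\bar\Om$ consists of the points $\bar\om=(\al^\pm,\be^\pm,\ga^\pm)$. Here $\al^\pm$ and $\be^\pm$ are nonincreasing summable sequences of nonnegative numbers, $\be_1^++\be_1^-\le1$, and $\ga^\pm\ge0$. A point is determined by the function
$$
\varphi(\tau):=\prod_\pm e^{\ga^\pm(\tau^{\pm1}-1)}\prod_{i\ge1}\frac{1+\be_i^\pm(\tau^{\pm1}-1)}{\bigl(1-\al_i^\pm(\tau^{\pm1}-1)/\theta\bigr)^\theta}=:\exp\Bigl(\theta\sum_{k\ge1}\frac{p_k(\bar\om)}k(\tau-1)^k\Bigr).
$$
Thus $p:=(p_1,p_2,\dots)$ embeds $\bar\Om$ into $\R^\infty$. The measure $\bar\La^\infty_n(\bar\om,\ccdot)$ is given by the coefficients of $\varphi(\tau_1)\cdots\varphi(\tau_n)$ in the normalized Jack polynomials. The map $\bar M\mapsto\{\bar M\bar\La^\infty_n\}$ is a bijection between probability measures on $\bar\Om$ and coherent systems. The measures $\bar\La^\infty_n(\bar\om,\ccdot)$ have finite moments, and the binomial formula for Jack polynomials gives
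\begin{equation}\label{eq.Jack}
\sum_\nu\bar\La^\infty_n(\bar\om,\nu)\,P^*_{\mu|n}(\nu)=[n\theta]_\mu\,\bar P_\mu[p(\bar\om)].
\end{equation}

\subsection{Convergence of the boundaries}

Let $X(0)$ be the configuration of the point of $\Om$ with all entries $0$. We embed $\Om$ into $\R^\infty$ by $\pi:=(\pi_1,\pi_2,\dots)$, where
$$
\pi_k(\om):=\sum_{x\in X(\om)}f_k(x)-\sum_{x\in X(0)}f_k(x),\qquad f_k(x):=\Bigl(\frac{x-1}2\Bigr)^k-\Bigl(-\frac12\Bigr)^k.
$$
Note that $\pi_k=2^{-k}p_k+\text{lower degree terms}$ is an element of $\Sym$. We give $\pi_k$ the degree $k$. Below, $q\to1$ along a sequence.

\begin{theorem}\label{thm.limit}
{\rm(i)} Let $\om_q\in\Om$ be such that $\pi(\om_q)$ converges in $\R^\infty$. Then the limit is $p(\bar\om)$ for some $\bar\om\in\bar\Om$, and $\La^\infty_n(\om_q,\ccdot)\to\bar\La^\infty_n(\bar\om,\ccdot)$ for all $n$. Every $\bar\om\in\bar\Om$ arises in this way.

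{\rm(ii)} Let $\{M_n^{(q)}\}$ be coherent systems with boundary measures $M^{(q)}$, and suppose that the measures $M_1^{(q)}$ on $\Z$ are tight. Then every subsequence has a further subsequence along which
$$
\pi_*M^{(q)}\to p_*\bar M\quad\text{weakly},\qquad M_n^{(q)}\to\bar M\bar\La^\infty_n\quad\text{for all $n$},
$$
for some probability measure $\bar M$ on $\bar\Om$.

In particular, if the $M_n^{(q)}$ converge to probability measures for all $n$, then the boundary measures converge to the boundary measure of the limit system.
\end{theorem}

We need two lemmas. For $\nu\in\Sg_n$ put
$$
l_i:=\nu_i+\theta\,\frac{n+1-2i}2,\qquad \hat x_i:=\frac{x_i}{2\eps}=t^{\frac{n-1}2}\,\frac{\sinh(\eps l_i)}\eps .
$$
Then $\hat x_i\to l_i$ for fixed $\nu$, and $|\hat x_i|\ge t^{(n-1)/2}|l_i|$.

\begin{lemma}\label{lemma.asympt}
The following limits hold coefficientwise as $q\to1$.

{\rm(a)} The polynomial $(2\eps)^{-|\mu|}I_{\mu|n}$, written in the $\hat x_i$, tends to $P^*_{\mu|n}$, written in the $l_i$.

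{\rm(b)} The function $2^{-|\mu|}I_\mu$, written in the $\pi_k$, has degree $|\mu|$ and tends to $\bar P_\mu[\pi]$.
\end{lemma}

\begin{proof}
Claim (a) is immediate from \eqref{eq.tableau}. For (b), write
$$
2^{-|\mu|}I_\mu=P_\mu[\pi]+\sum_{|\rho|<|\mu|}a_\rho\,\pi_{\rho_1}\pi_{\rho_2}\cdots.
$$
For a fixed partition $\la$ we have $\pi_k(\la,0)=(\eps/2)^k(p_k^*(\la)+O(\eps))$, where
$$
p_k^*(\la):=\sum_i\bigl((\la_i-\theta(i-1))^k-(-\theta(i-1))^k\bigr).
$$
The vanishing conditions of Lemma \ref{lemma.lift} form a linear system for the unknowns $a_\rho(\eps/2)^{|\rho|-|\mu|}$. Its right-hand side converges. Its matrix tends to $[p^*_{\rho_1}(\la)p^*_{\rho_2}(\la)\cdots]_{|\rho|,|\la|<|\mu|}$, which is invertible by the interpolation theorem for the grid $j-\theta i$ \cite[Proposition 2.3]{Ok-Newton}. So these unknowns stay bounded, and $a_\rho\to0$.
\end{proof}

Since $\eps^{-|\mu|}(t^n)_\mu\to[n\theta]_\mu$, the lemma and \eqref{eq.moments} have the following consequence.

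\smallskip
$(*)$ \emph{The expectation under $\La^\infty_n(\om,\ccdot)$ of a fixed symmetric polynomial of degree $d$ in the $\hat x_i$ is a polynomial in $\pi(\om)$ of degree at most $d$. Its coefficients converge as $q\to1$. For the polynomial $P^*_{\mu|n}$, with $l_i$ replaced by $\hat x_i$, the limit is $[n\theta]_\mu\bar P_\mu[\pi]$.}

\smallskip
The next lemma says that the first two power sums control all the others, uniformly in $q$. Put $\si_m(\om):=p_m(X(\om))-p_m(X(0))$.

\begin{lemma}\label{lemma.control}
We have $\si_2\ge0$. With $\mathsf R:=1+|\si_1|+\si_2^{1/2}$, there are constants $C_m$ such that $|\si_m|\le C_m\mathsf R^m$ for all $\om\in\Om$ and $\eps\le1$.
\end{lemma}

\begin{proof}
Choose an integer $k$ with $\om_i^+\ge k\ge\om_j^-$ for all $i,j$. Define $c=q^{-k}$, $\la^\pm$ and $B^\pm$ as in Section \ref{sect4}; the diagrams may now have infinite columns. With $B:=B^+\sqcup B^-$,
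$$
\si_m=\si_m^0+(q^{-m}-1)\sum_{\xi\in B}\xi^m,\qquad\si_m^0:=\frac{c^m-1+(-1)^m(c^{-m}-1)}{1-t^m}.
$$
In particular, $\si_2=\si_2^0+Q$, where
$$
\si_2^0=\frac{(c-c^{-1})^2}{1-t^2}\ge0,\qquad Q:=(q^{-2}-1)\sum_{\xi\in B}\xi^2\ge0 .
$$
We have $c^{\pm2}\le2+\si_2^0$. The first rows of $\la^\pm$ show that $x^2\le\max(c^2,c^{-2})+Q$ for all $x\in X(\om)$. Therefore $c^{\pm1}$ and all $|\xi|$ are at most $2\mathsf R$.

Let $m\ge2$. By the above, $|\si_m-\si_m^0|\le C\mathsf R^{m-2}Q\le C\mathsf R^m$. It remains to bound $\si_m^0$.

Suppose $|k|\eps\ge1$, and put $D:=e^{|k|\eps}\le2\mathsf R$. Then $|\si_m^0|\le CD^m/\eps$ and $\si_2^0\ge D^2/(C\eps)$. Hence $|\si_m^0|\le CD^{m-2}\si_2\le C\mathsf R^m$.

Suppose $|k|\eps\le1$. Then $|\si_m^0|\le C|k|\le C|\si_1^0|$. The top box $\xi_0$ of any column has $|\xi_0|\ge e^{-1}$. For a column of height $\ell\le\infty$ this gives
$$
\sum|\xi|=|\xi_0|\,\frac{1-t^\ell}{1-t}\le2e\,\xi_0^2\,\frac{1-t^{2\ell}}{1-t^2}=2e\sum\xi^2 .
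$$
Therefore $|\si_1-\si_1^0|\le CQ$, and $|\si_m^0|\le C(|\si_1|+\si_2)\le C\mathsf R^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
\emph{Step 1.} The measures $\La^{n+1}_n(\la,\ccdot)$ and $\bar\La^{n+1}_n(\la,\ccdot)$ live on the same finite set. By Proposition \ref{prop.harm} and Lemma \ref{lemma.asympt}(a), the moments of the first converge to those of the second. Hence $\La^{n+1}_n\to\bar\La^{n+1}_n$ entrywise. Consequently, if coherent systems converge at each level to probability measures, then the limit is coherent for the links $\bar\La^{n+1}_n$.

\smallskip
\emph{Step 2.} Let $\pi(\om_q)\to p^\star$. By $(*)$, all moments of the $\hat x_i$ under $\La^\infty_n(\om_q,\ccdot)$ stay bounded. So these measures are tight, and all polynomials are uniformly integrable. Along a subsequence they converge for every $n$. By Step 1 the limit is $\{\bar M\bar\La^\infty_n\}$ for some $\bar M$. By $(*)$, it gives $P^*_{\mu|n}$ the expectation $[n\theta]_\mu\bar P_\mu[p^\star]$.

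Now \eqref{eq.Jack} and Fubini's theorem yield $\int\bar P_\mu[p(\bar\om)]\,\bar M(d\bar\om)=\bar P_\mu[p^\star]$ for all $\mu$. Hence $\int(p_k(\bar\om)-p_k^\star)^2\,\bar M(d\bar\om)=0$ for all $k$. So $\bar M$ is the unit mass at a point $\bar\om$ with $p(\bar\om)=p^\star$. This point does not depend on the subsequence, which proves the first claim of (i).

\smallskip
\emph{Step 3.} The set of limits is closed in $\R^\infty$. Each $p(\bar\om)$ can be approximated using points with $\ga^\pm=0$, with finitely many nonzero $\al_i^\pm,\be_i^\pm$, and with $\be^\pm_i\ne\frac12$. (Truncate the sequences, and replace $\ga^\pm$ by many equal small $\al$'s.) So it suffices to reach such points. Using
$$
1+\be(\tau-1)=\tau\bigl(1+(1-\be)(\tau^{-1}-1)\bigr),
$$
we may write their $\varphi$ as $\tau^k$ times a finite product in which all $\be_i^\pm<\frac12$.

Take $\om_q=(k,\la^+,\la^-)$. Here $\la^\pm$ is the union of rows of lengths $\lfloor\eps^{-1}\log(1+2\al_i^\pm/\theta)\rfloor$ and columns of heights $\lfloor-(\theta\eps)^{-1}\log(1-2\be_i^\pm)\rfloor$. In the limit, the contributions to $\pi_m$ are as follows:
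\begin{align*}
\text{a row of $\la^\pm$:}\quad&f_m(\pm(1+2\al_i^\pm/\theta))-f_m(\pm1),\\
\text{a column of $\la^\pm$:}\quad&\theta^{-1}\bigl(f_m(\pm1)-f_m(\pm(1-2\be_i^\pm))\bigr),\\
\text{the integer $k$:}\quad&k\,\theta^{-1}\bigl(f_m(1)-f_m(-1)\bigr).
\end{align*}
The last two expressions are limits of Riemann sums. Expanding $\log\varphi$ at $\tau=1$, we see that these are exactly the contributions of the corresponding factors of $\varphi$ to $p_m$. This completes the proof of (i).

\smallskip
\emph{Step 4.} Let $\hat x$ be the level one coordinate under $\La_1^\infty(\om,\ccdot)$. Each $\pi_m$ is a fixed linear combination of $\si_1,\dots,\si_m$. In particular, $\pi_1=\si_1/2$ and $\pi_2=(\si_2-2\si_1)/4$. By $(*)$, the degree two part of $\E\hat x^2$ tends to $[\theta]_{(2)}\bar P_{(2)}[\pi]=\theta^2\pi_1^2+\theta\pi_2$. Together with Lemma \ref{lemma.control}, this gives
$$
\E\hat x^2\ge c\,\mathsf R^2-C,\qquad\E\hat x^4\le C\mathsf R^4,
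$$
with constants $c,C>0$ independent of $\om$ and of $q$ near $1$. By the Paley--Zygmund inequality, for large $K$,
$$
M^{(q)}(\mathsf R>K)\le C\,M_1^{(q)}(|\hat x|>cK).
$$
If the $M_1^{(q)}$ are tight, then so are the laws of $\mathsf R$. By Lemma \ref{lemma.control}, the measures $\pi_*M^{(q)}$ are tight as well.

Pass to a weakly convergent subsequence. By Skorokhod's theorem, we may realize it by random points $\om_q$ such that $\pi(\om_q)$ converges almost surely. By (i), the limit is $p(\bar\om)$ for a random $\bar\om\in\bar\Om$, and $\La_n^\infty(\om_q,\nu)\to\bar\La^\infty_n(\bar\om,\nu)$. Taking expectations proves (ii), with $\bar M$ the law of $\bar\om$.
\end{proof}

\subsection{Convergence to the boundary zw-measures}

Let $z,z',w,w'\in\C$ satisfy $(z-m)(z'-m)>0$ and $(w+m)(w'+m)>0$ for all $m\in\Z+\theta\Z$. For instance, one may take two nonreal conjugate pairs. Assume also that $\delta:=z+z'+w+w'>-1$. The \emph{zw-measure} \cite{Ols-JFA}, \cite{Ols-FAA} is the probability measure on $\Sg_N$ given by
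\begin{multline*}
\bar M_N(\la)=\const\prod_{i<j}\frac{\Gamma(d_{ij}+1)\Gamma(d_{ij}+\theta)}{\Gamma(d_{ij})\Gamma(d_{ij}+1-\theta)}\\
\times\prod_{i=1}^N\frac1{\Gamma(1+z-a_i)\Gamma(1+z'-a_i)\Gamma(1+w+b_i)\Gamma(1+w'+b_i)},
\end{multline*}
where $a_i:=\la_i-\theta(i-1)$, $b_i:=\la_i+\theta(N-i)$, and $d_{ij}:=a_i-a_j$. These measures are coherent. Their boundary measure $\bar M^{zw}$ is the \emph{boundary zw-measure}.

\begin{theorem}\label{thm.zw}
For $q$ near $1$, the quadruple
$$
(s_0,s_1,s_2,s_3):=(-q^{-z},\,-q^{-z'},\,q^{-w},\,q^{-w'})
$$
belongs to the main series. Let $M^{(q)}$ be the corresponding measure \eqref{eq.formula}. Then $\pi_*M^{(q)}\to p_*\bar M^{zw}$ weakly as $q\to1$.
\end{theorem}

\begin{proof}
Both pairs are admissible for small $\eps$, and $\chi=q^{-\delta}>q$.

In \eqref{eq.ratio} we have $u_i=q^{-a_i}$, $v_i=q^{b_i}$ and $u_j/u_i=q^{d_{ij}}$. For fixed $\la$ it follows that
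\begin{equation}\label{eq.ratiolimit}
\frac{M^{(q)}_N(\la+e_i)}{M^{(q)}_N(\la)}\to\frac{(z-a_i)(z'-a_i)}{(1+w+b_i)(1+w'+b_i)}\prod_{j\ne i}\frac{(d_{ij}+1)(d_{ij}+\theta)}{d_{ij}(d_{ij}+1-\theta)}.
\end{equation}
The right-hand side equals $\bar M_N(\la+e_i)/\bar M_N(\la)$.

For $N=1$, formula \eqref{eq.MN} gives
\begin{multline*}
M_1^{(q)}(0)=\frac{(q^{1+z},q^{1+z'},q^{1+w},q^{1+w'},q^{1+\delta};q)_\infty}{(q,q^{1+z+w},q^{1+z+w'},q^{1+z'+w},q^{1+z'+w'};q)_\infty}\\
\times\frac{(-q^{1+z},-q^{1+z'},-q^{1+w},-q^{1+w'};q)_\infty}{(-q,-q,-q^{1+z+z'},-q^{1+w+w'};q)_\infty}.
\end{multline*}
As $q\to1$ we have
$$
\frac{(q^a;q)_\infty}{(q;q)_\infty}\sim\frac{(1-q)^{1-a}}{\Gamma(a)},\qquad\frac{(-q^a;q)_\infty}{(-q;q)_\infty}\to2^{1-a}.
$$
So the second fraction tends to $1$, and the first tends to
$$
\frac{\Gamma(1+z+w)\Gamma(1+z+w')\Gamma(1+z'+w)\Gamma(1+z'+w')}{\Gamma(1+\delta)\,\Gamma(1+z)\Gamma(1+z')\Gamma(1+w)\Gamma(1+w')}.
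$$
By Dougall's bilateral summation formula, this equals $\bar M_1(0)$. Together with \eqref{eq.ratiolimit}, we get $M_1^{(q)}\to\bar M_1$ pointwise. Hence the measures $M_1^{(q)}$ are tight, and Theorem \ref{thm.limit}(ii) applies.

Let $\bar M$ be any subsequential limit provided by that theorem. For each $N$, the probability measure $\bar M\bar\La^\infty_N$ has the ratios \eqref{eq.ratiolimit}, so it equals $\bar M_N$. Therefore $\bar M=\bar M^{zw}$.
\end{proof}

\end{document}
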